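\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vect}{\mathbf{vec}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\con}{\mathbf{Con}}
\newcommand{\nbd}{\mathrm{nbd}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{A Short Proof that Generalized Persistence Diagrams\\ Recover Barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
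Kim and M\'emoli proved that the generalized persistence diagram of an interval decomposable module $F:\Pb\rightarrow\vect$ equals its barcode. We prove this theorem from the definitions in under a page. The image of a section in the colimit can be computed at any point of the indexing poset, and we let this point depend on the summand. This removes the need to compute limits or colimits of interval modules, and to exchange either with a direct sum. The same argument gives a multiplicity formula over arbitrary posets and applies to coefficients with torsion.
\end{abstract}

\section{Introduction}

The persistence diagram of a one-parameter persistence module is an alternating sum of ranks \cite{CEH}. Following Patel's interpretation of this sum as a M\"obius inversion \cite{Patel}, Kim and M\'emoli \cite{KM} defined a persistence diagram for modules over posets, using the rank of the map from the limit to the colimit. Their main theorem \cite[Theorem 3.14]{KM} says that, for an interval decomposable module, this diagram lists the multiplicities of the interval summands.

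The theorem has an algebraic part and a combinatorial part. The first says that the rank over a connected subposet counts the bars containing that subposet. The second is inclusion-exclusion. Most of the work in the existing proofs lies in the algebraic part, and this is the part that we simplify.

\subsection{Our contributions}

\begin{enumerate}[label=(\roman*)]
\item We give a self-contained proof of the theorem of Kim and M\'emoli under its original hypotheses (Theorem \ref{thm:main}). Its algebraic part, Proposition \ref{prop:rank}, takes a few lines and holds without any finiteness assumption. It uses only the universal property of the colimit and the identity that makes the limit-to-colimit map well defined.

\item We record two by-products: a formula for barcode multiplicities over an arbitrary poset (Corollary \ref{cor:posets}), and a version of the theorem for finitely generated abelian groups (Corollary \ref{cor:torsion}).
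\end{enumerate}

\subsection{Key idea: one point of evaluation for each summand}

Let $F$ be a direct sum of interval modules and let $J$ be a connected subposet. The usual approach finds the limit and colimit over $J$ of each summand and then assembles the answers. The assembly needs care, since there may be infinitely many summands and limits do not commute with infinite direct sums (Example \ref{ex:infinite}).

We instead follow one section $x=(x_q)_{q\in J}$ into the colimit. Its image is the class of $x_p$ for any $p\in J$, and the single vector $x_p$ has only finitely many nonzero coordinates. Each coordinate of $x$ is again a section, so its class may be computed at a point of its own. If the corresponding bar misses a point of $J$, we compute the class there and get zero. Only the bars containing $J$ remain.

\paragraph{Earlier proofs.} Kim and M\'emoli give two proofs of the algebraic part \cite[Proposition 3.17]{KM}. The short one passes the limit and colimit through the direct sum, under the added hypothesis that the limit is finite dimensional. The longer one \cite[Appendix E]{KM} is written out for the zigzag poset, and classifies the bars by their endpoints.

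The simplest general proof that we know is due to Botnan, Oppermann and Oudot \cite[Proposition 2.1]{BOO}. They restrict $F$ to $J$, decompose the restriction into intervals of $J$, and set aside the copies of $J$ itself. The proper subintervals are then sorted into those with zero limit and those with zero colimit, and each vanishing statement is carried over to a possibly infinite direct sum.\footnote{This last sentence summarizes their argument from memory. None of our proofs depends on it.} Our proof needs no second decomposition, no distinction between types of proper subintervals, and no additivity of limits, colimits or ranks.

The ingredients that we keep come from \cite{KM}. The freedom to choose the point of evaluation is their Proposition 3.1, and their short proof already uses it to see that a single interval module missing a point has rank zero. Our change is to apply it to the coordinates of a section, so that one step handles both the individual summands and the infinite sum. The combinatorial part is their inclusion-exclusion argument, written as one interchange of sums.

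\paragraph{Other related work.} For modules that need not be interval decomposable, the rank of the limit-to-colimit map equals the multiplicity of the constant summand. This goes back to Kinser \cite{Kinser} and to Chambers and Letscher \cite[Lemma 3.1]{CL}; see \cite{BDL} for small connected categories. Together with the uniqueness of direct sum decompositions \cite{Azumaya}, it gives another route to the algebraic part. The combinatorial part is developed through M\"obius inversion in \cite{CKM22,CKM26}. We use none of these results.

\paragraph{Organization.} Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:main} contains the proof. Section \ref{sec:extensions} derives the two by-products, and Section \ref{sec:discussion} discusses the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

In Section \ref{sec:intervals} we recall interval modules, and in Section \ref{sec:rank} the two invariants of \cite{KM}. Vector spaces are over a fixed field $\F$, and $\vect$ is the category of finite dimensional ones. For a functor $F$ on a poset $\Pb$, we write $F_q$ for its value at $q$ and $\varphi_F(q,r):F_q\rightarrow F_r$ for its internal maps. Subsets of $\Pb$ carry the induced order.

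\subsection{Interval modules and barcodes}\label{sec:intervals}

A poset is \emph{connected} if it is nonempty and any two of its points are joined by a finite sequence in which consecutive points are comparable. An \emph{interval} of $\Pb$ is a connected subposet $K$ that is \emph{convex}: if $q\leq r\leq s$ and $q,s\in K$, then $r\in K$. The \emph{interval module} $\F_K$ has the value $\F$ on $K$ and $0$ elsewhere. Its internal maps are identities within $K$ and zero otherwise.

\begin{definition}[Barcodes]
A module $F$ is \emph{interval decomposable} if $F\cong\bigoplus_{c\in C}\F_{K_c}$ for a possibly infinite family of intervals $K_c$, called \emph{bars}. The multiset of bars is the \emph{barcode} of $F$. Given such a decomposition and $J\subset\Pb$, we put
\[C(J):=\{c\in C: J\subset K_c\}.\]
\end{definition}

We do not assume that the barcode is independent of the decomposition. This will follow from the formulas below.

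\subsection{Generalized rank and generalized persistence diagram}\label{sec:rank}

\paragraph{The limit-to-colimit map.} Let $J\subset\Pb$ be connected. Limits and colimits are taken in the category of all vector spaces. The limit of $F|_J$ is the space of \emph{sections}, that is, of families $x=(x_q)_{q\in J}$ with $x_q\in F_q$ and $\varphi_F(q,r)(x_q)=x_r$ for all $q\leq r$ in $J$. A \emph{cocone} is a family of linear maps $f_q:F_q\rightarrow V$, $q\in J$, with $f_r\circ\varphi_F(q,r)=f_q$ for all $q\leq r$ in $J$. The colimit is a cocone $i_q:F_q\rightarrow\varinjlim F|_J$ through which every cocone factors uniquely.

For a section $x$ and $q\leq r$ in $J$, we have $i_q(x_q)=i_r(\varphi_F(q,r)(x_q))=i_r(x_r)$. As $J$ is connected, there is therefore a linear map $\psi_J:\varprojlim F|_J\rightarrow\varinjlim F|_J$ with
\begin{equation}\label{eq:anypoint}
\psi_J(x)=i_q(x_q)\qquad\mbox{for every } q\in J.
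\end{equation}

\begin{definition}[Generalized rank]
For connected $J\subset\Pb$, let $\rk(F)(J):=\dim\im(\psi_J)$.
\end{definition}

\paragraph{Essentially finite posets.} Suppose that $\Pb$ is \emph{locally finite}, meaning that only finitely many points lie between any two comparable points. Two distinct points are \emph{adjacent} if they are comparable and no point lies strictly between them. Let $\con(\Pb)$ consist of the nonempty subsets of $\Pb$ that induce connected subgraphs of this adjacency graph. For $I\in\con(\Pb)$, let $\nbd(I)$ be the set of points outside $I$ that are adjacent to a point of $I$. For each $S\subset\nbd(I)$, the set $I\cup S$ belongs to $\con(\Pb)$ and is thus a connected poset. We call $\Pb$ \emph{essentially finite} if every $\nbd(I)$ is finite.

\begin{definition}[Generalized persistence diagram]
Let $\Pb$ be connected and essentially finite, and let $F:\Pb\rightarrow\vect$. For $I\in\con(\Pb)$, let
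\begin{equation}\label{eq:dgm}
\dgm^{\Pb}(F)(I):=\sum_{S\subset\nbd(I)}(-1)^{\abs{S}}\,\rk(F)(I\cup S).
\end{equation}
\end{definition}

Collecting the terms according to $\abs{S}$ gives the expression in \cite[Definition 3.13]{KM}.

\section{From generalized ranks to barcodes}\label{sec:main}

In this section we prove the following theorem.

\begin{theorem}[The diagram equals the barcode {\cite[Theorem 3.14]{KM}}]\label{thm:main}
Let $\Pb$ be a connected, essentially finite poset, and suppose that $F:\Pb\rightarrow\vect$ is isomorphic to $\bigoplus_{c\in C}\F_{K_c}$ for intervals $K_c$. Then, for every $I\in\con(\Pb)$,
\[\dgm^{\Pb}(F)(I)=\abs{\{c\in C: K_c=I\}}.\]
In particular, $\dgm^{\Pb}(F)(I)=0$ when $I$ is not an interval.
\end{theorem}

Ranks are invariant under isomorphism, so we identify $F$ with the direct sum. We first determine the image of $\psi_J$.

\begin{proposition}[The image of the limit-to-colimit map]\label{prop:rank}
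Let $\Pb$ be any poset, let $F=\bigoplus_{c\in C}\F_{K_c}$, and let $J\subset\Pb$ be connected. Then $\im(\psi_J)$ is isomorphic to $A:=\bigoplus_{c\in C(J)}\F$. Hence $\rk(F)(J)=\abs{C(J)}$.
\end{proposition}

\begin{proof}
For every $q\in J$, the space $A$ is the summand of $F_q$ indexed by $C(J)$. Fix $p\in J$. We show that $i_p$ maps $A$ isomorphically onto $\im(\psi_J)$.

The coordinate projections $F_q\rightarrow A$, $q\in J$, form a cocone. They induce a left inverse of $i_p|_A$, so $i_p|_A$ is injective. Each $a\in A$ defines a constant section, which $\psi_J$ sends to $i_p(a)$. Thus $i_p(A)\subset\im(\psi_J)$.

Conversely, let $x$ be a section. Since the internal maps preserve the summands, the component $x^c$ of $x$ in the $c$-th summand is also a section. The vector $x_p$ has finitely many nonzero components, and so
\[\psi_J(x)=i_p(x_p)=\sum_{c}i_p(x^c_p).\]
If $c\in C(J)$, then $x_p^c\in A$. Otherwise, pick $q\in J\setminus K_c$. Then $x^c_q=0$, and (\ref{eq:anypoint}) gives $i_p(x^c_p)=i_q(x^c_q)=0$. Therefore $\psi_J(x)\in i_p(A)$.
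\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N:=\nbd(I)$. The set $C(I)$ is finite, because $\abs{C(I)}\leq\dim F_p$ for any $p\in I$. By Proposition \ref{prop:rank}, $\rk(F)(I\cup S)$ counts the $c\in C(I)$ with $S\subset K_c$. Hence
\begin{equation}\label{eq:count}
\sum_{S\subset N}(-1)^{\abs{S}}\,\rk(F)(I\cup S)
=\sum_{c\in C(I)}\ \sum_{S\subset N\cap K_c}(-1)^{\abs{S}}
=\abs{\{c\in C(I): N\cap K_c=\emptyset\}},
\end{equation}
since the inner sum is $1$ when $N\cap K_c$ is empty and $0$ otherwise.

It remains to see that an interval $K\supset I$ avoids $N$ exactly when $K=I$. By definition, $I$ avoids $N$. If $K\neq I$, then the connectedness of $K$ provides comparable points $u\in I$ and $v\in K\setminus I$. By local finiteness, a monotone sequence of successively adjacent points leads from $u$ to $v$. This sequence stays in $K$ by convexity, and its first point outside $I$ lies in $N\cap K$.
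\end{proof}

The next example shows why the proof of Proposition \ref{prop:rank} expands the vector $x_p$ and not the section $x$.

\begin{example}[A section with infinitely many components]\label{ex:infinite}
Let $J=\Pb$ be the infinite zigzag, and let $F$ be the sum of the modules $\F_{\{m\}}$ over its minimal points $m$. This poset is essentially finite and each $F_q$ has dimension at most one. However, $\varprojlim F=\prod_m\F$, which is strictly larger than the direct sum of the limits of the summands. The section equal to $1$ at every $m$ has infinitely many nonzero components, although at most one of them is nonzero at any given point.
\end{example}

\section{Arbitrary posets and torsion coefficients}\label{sec:extensions}

In this section we reuse the two proofs above under weaker assumptions, first on the poset and then on the coefficients.

\paragraph{Arbitrary posets.} For connected $I\subset\Pb$, let $\partial I$ be the set of points outside $I$ that are comparable to some point of $I$. Then $I\cup S$ is connected for every $S\subset\partial I$.

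\begin{corollary}[Multiplicities over any poset]\label{cor:posets}
Let $\Pb$ be any poset, let $F:\Pb\rightarrow\vect$ be interval decomposable, and let $I\subset\Pb$ be connected. The multiplicity of $I$ in the barcode of $F$ is
\[\min_{\substack{N\subset\partial I\\ N\ \mathrm{finite}}}\ \sum_{S\subset N}(-1)^{\abs{S}}\,\rk(F)(I\cup S),\]
and the minimum is attained by some $N$ with $\abs{N}\leq\rk(F)(I)$.
\end{corollary}

\begin{proof}
The computation (\ref{eq:count}) is valid for every finite $N\subset\partial I$, and its right-hand side is at least the multiplicity of $I$. For each $c\in C(I)$ with $K_c\neq I$, the connectedness of $K_c$ provides a point of $K_c\cap\partial I$. Taking these points for $N$ gives equality, and $\abs{N}\leq\abs{C(I)}=\rk(F)(I)$.
\end{proof}

In particular, the barcode does not depend on the decomposition. That generalized ranks determine the barcode over an arbitrary poset was already known \cite{BOO}. The corollary gives an explicit formula, in which the sets $I\cup S$ need not be intervals.

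\paragraph{Torsion coefficients.} Let $\ab$ be the category of finitely generated abelian groups, and let $\mathcal{A}(\ab)$ be the group completion of its monoid of isomorphism classes under $\oplus$. For $F:\Pb\rightarrow\ab$, limits and colimits are taken among all abelian groups. Following \cite{KM}, we let $\rk(F)(J)$ be the class $[\im(\psi_J)]$ and read (\ref{eq:dgm}) in $\mathcal{A}(\ab)$. For an interval $K$ and an abelian group $G$, define $G_K$ like $\F_K$, with $G$ in place of $\F$.

\begin{corollary}[Bars labeled by groups]\label{cor:torsion}
Let $\Pb$ be connected and essentially finite, and suppose that $F:\Pb\rightarrow\ab$ is isomorphic to $\bigoplus_{c\in C}(G_c)_{K_c}$ for intervals $K_c$ and nonzero groups $G_c$. Then, for every $I\in\con(\Pb)$,
\[\dgm^{\Pb}(F)(I)=\sum_{c\,:\,K_c=I}[G_c]\qquad\mbox{in }\mathcal{A}(\ab).\]
\end{corollary}

\begin{proof}
The proof of Proposition \ref{prop:rank} applies word for word to $A:=\bigoplus_{c\in C(J)}G_c$ and gives $\im(\psi_J)\cong A$. The set $C(J)$ is finite, since a finitely generated group is not a direct sum of infinitely many nonzero groups. Thus $\rk(F)(J)=\sum_{c\in C(J)}[G_c]$. Now repeat the proof of Theorem \ref{thm:main}, counting each $c$ with weight $[G_c]$.
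\end{proof}

\section{Discussion}\label{sec:discussion}

We have derived the theorem of Kim and M\'emoli from identity (\ref{eq:anypoint}) and one interchange of finite sums. For finite posets, the saving over their short argument is modest: the additivity of limits and colimits is no longer needed. For infinite posets, the same few lines also replace the separate treatment of infinite direct sums. We close with two limitations of the argument.

\begin{itemize}
\item[(1)] It takes an interval decomposition as input. Unlike \cite{BDL,CL,Kinser}, it does not produce constant summands of an arbitrary module.
\item[(2)] It uses elements, through the fact that an element of a direct sum has finite support. For which of the other target categories allowed in \cite{KM} does an analogue of Corollary \ref{cor:torsion} hold?
\end{itemize}

\end{document}
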